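\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The Least Heat Needed to Initialize\\ a Quantum Register with a Finite Reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A register of $n$ independent mixed qubits must give up entropy before
it can be used in a computation. We find the least heat with which it can
be brought, with a fixed error probability, into a pure state or into the
symmetric subspace, when the reservoir has about $\lambda n$ qubits.
The minimum is over all reservoir Hamiltonians and all joint unitaries.
For all but countably many $\lambda$ for which the preparation is
possible, the excess over Landauer's bound takes one of three forms:
(i) it is proportional to $n$;
(ii) it is a multiple of a $k$-fold iterated logarithm of $n$, with $k$
fixed by the rational approximations to the entropy per qubit;
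(iii) it tends to a positive constant given by a convex minimization.
We determine the thresholds and the coefficients. For unpolarized qubits
we obtain the least heat up to a vanishing error, and the correction
depends only on the integer part of $\lambda$.

\vspace{2mm}
\noindent
{\bf Keywords.} Quantum computing; state preparation; Landauer's principle;
finite reservoirs

\vspace{2mm}
\noindent
{\bf PACS Nos. 03.67.Lx, 05.70.Ln}
\end{abstract}

\section{Introduction}

A quantum algorithm begins with an ordered register, while the qubits
that nature supplies are disordered. The difference in entropy has to be
handed to some other body. That body is usually imagined to be infinite.
What does the transfer cost when it is no larger than a few copies of the
register itself?

Kak [1] considered the collapse of the $2^n$ states of $n$ qubits onto the
$n+1$ symmetric states, and concluded that the energy to be removed is
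\begin{equation}\label{kak}
[\,n-\log_2(n+1)\,]\,k_BT\ln 2 .
\end{equation}
This is Landauer's bound [2] for that change of entropy. It does not say
whether a given reservoir can do the work, or how much more heat it will
take. We address these two questions. We do not assume that statistics
forces qubits in separate cells to be symmetric. The symmetric subspace is
treated as a target, and the results apply equally to a single pure state
such as the uniform superposition.

The finite size of the reservoir has been studied by several authors.
Reeb and Wolf [3] showed that lowering the entropy by $\Delta S\ge0$ with
a reservoir of dimension $d$ requires
\begin{equation}\label{rw}
\frac{Q}{k_BT}\;\ge\;\Delta S+M(\Delta S,d)\;\ge\;
\Delta S+\frac{2(\Delta S)^2}{\ln^2(d-1)+4},
\end{equation}
where $M$ is an explicit function recalled in Section 6. The first
inequality is the best possible in terms of $\Delta S$ and $d$ alone, but
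it need not be attainable for a given input. Mohammady, Mohseni and
Omar [4] posed the problem of minimizing the heat at a given success
probability, and they found the optimal unitaries for a fixed reservoir.
Lipka-Bartosik and Perarnau-Llobet [5] also designed the reservoir, and
erased one qubit with an excess of about $2\pi^2/N^2$ using $N$
interacting qubits. Related limits are known for energy-conserving
operations with finite baths [6], and for an unlimited sequence of small
auxiliary systems [7].

Here the register and the reservoir grow together, and we prove matching
lower and upper bounds on the heat. In this regime the correction in
eqn.~(\ref{rw}) stays bounded. We show that the true correction can
diverge, and that the way it does so depends on the arithmetic of the
entropy per qubit. Where it is bounded, we find its limit. We do not claim
that the optimal reservoirs are easy to build. The lower bounds, however,
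hold for every reservoir.

\section{Preparing the register}

We use the setting of [3,4]. The register is in the state
$\rho^{\otimes n}$, where the qubit state $\rho$ has entropy $a$ bits,
$0<a\le1$. Put
\[
b=1-a,\qquad L=n\ln2 .
\]
The reservoir has dimension $d=2^N$, with $N/n\to\lambda$. It has an
arbitrary Hamiltonian $H$ and is in its Gibbs state $\gamma$ at
$\beta=1/k_BT\in(0,\infty)$. A unitary $U$ acts on
$\rho^{\otimes n}\otimes\gamma$. The heat $Q$ is the increase in the mean
value of $H$.

The target is a subspace of the register of dimension $m$, where
$1\le m\le n+1$. Fix $0<\varepsilon<1$. We call the pair $(H,U)$
{\it admissible} if the register ends outside the target with probability
at most $\varepsilon$. Success and failure are labelled $s=+$ and $s=-$,
and we write
\[
\pi_+=1-\varepsilon,\quad \pi_-=\varepsilon,\qquad
m_+=m,\quad m_-=2^n-m,\qquad c_+=a,\quad c_-=-b .
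\]
For large $n$, the largest entropy that an admissible final state can have
is $\sum_s\pi_s\ln(m_s/\pi_s)$. Landauer's bound is therefore
$\beta Q\ge B_n$, where
\begin{equation}\label{B}
B_n=aL-\sum_s\pi_s\ln\frac{m_s}{\pi_s}.
\end{equation}
For $a=1$, $m=n+1$ and $\varepsilon\to0$, $k_BT\,B_n$ is
eqn.~(\ref{kak}). Our object is the least excess
\[
\Delta_n=\inf_{(H,U)\ {\rm admissible}}\beta Q\;-\;B_n .
\]

The answer involves three quantities. The first is a critical size:
\[
\lambda_c=\begin{cases}
1-1/v,& \text{if $a$ is rational with reduced denominator $v\ge2$,}\\
1,& \text{if $a$ is irrational or $a=1$.}
\end{cases}
\]

The second is defined for $\max(a,b)<\lambda<\lambda_c$, a range which is
empty if $b=0$ or $a=b$. With $\{\cdot\}$ the fractional part, let $q$ and
$q'$ be the least positive integers such that
\[
0<\{qa\}<1-\lambda,\qquad 0<\{-q'a\}<1-\lambda .
\]
They exist because $\lambda<\lambda_c$. Put
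\begin{equation}\label{k}
k=k(\lambda)=q+q'-2-\left\lfloor\frac{\max(a,b)}{\min(a,b)}\right\rfloor,
\qquad
w=\begin{cases}1-\varepsilon,&a>b,\\ \varepsilon,&a<b.\end{cases}
\end{equation}
The function $k(\lambda)$ is a nondecreasing, right-continuous step
function. Its jumps can accumulate only at $\lambda_c$.

For the third, let $\nu^c$ be the translate by $c$ of a measure $\nu$ on
the line, and let $D$ denote relative entropy. For probability measures
$\nu_+,\nu_-$ put $\mu=\sum_s\pi_s\nu_s$, and define
\begin{equation}\label{sigma}
F(\nu_+,\nu_-)=\sum_s\pi_s\,D(\nu_s^{\,c_s}\,\|\,\mu),\qquad
\sigma(\lambda)=\min_{\nu_\pm\ {\rm on}\ [0,\lambda]}F(\nu_+,\nu_-).
\end{equation}
We write $\ln^{(j)}$ for the $j$-fold iterated logarithm, with
$\ln^{(0)}n=n$.

\medskip\noindent
{\bf Theorem.} {\it Fix $a$, $\varepsilon$ and $\lambda$, and let
$n\to\infty$.
\begin{enumerate}
\item[(a)] If $\lambda<a$, there is no admissible pair for large $n$.
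\item[(b)] If $a<\lambda<b$, then
$\Delta_n=\varepsilon(b-\lambda)\,n\ln2+o(n)$.
\item[(c)] If $\max(a,b)<\lambda<\lambda_c$ and $k$ does not jump at
$\lambda$, then $k\ge2$ and
\[
\Delta_n=w\,\ln^{(k)}n+O(1).
\]
The lower bound holds at the jumps as well.
\item[(d)] If $\lambda>\lambda_c$, then
\[
0<\sigma(\lambda)\le\liminf\Delta_n\le\limsup\Delta_n
\le\sigma(\lambda-0)<\infty .
\]
Thus $\Delta_n\to\sigma(\lambda)$ wherever the nonincreasing function
$\sigma$ is continuous. If $a$ is rational with reduced denominator
$v\ge1$, then $\sigma(\lambda)$ depends only on $\lfloor v\lambda\rfloor$.
\end{enumerate}}

\medskip
The following picture explains the statement. Give a reservoir level of
Gibbs weight $\gamma_i$ the position $-\ln\gamma_i/L$. Almost all the
weight lies in $[0,\lambda]$. In a nearly reversible process a successful
run moves the reservoir up by $a$, since the register gives up its
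entropy. A failed run moves it down by $b$, since the register becomes
fully mixed. The levels reached must themselves have some Gibbs weight, and
runs that start from them must also have somewhere to go. The cost is
therefore decided by how long a walk with steps $+a$ and $-b$ can remain
in $[0,\lambda]$.

We shall use the following standard properties of relative entropy [8].
It is jointly convex, it is jointly lower semicontinuous under weak
convergence, and it does not increase when the same stochastic map is
applied to both arguments. For a bounded function $\Phi$,
\begin{equation}\label{dv}
\langle\Phi\rangle_P\le D(P\|\tilde P)+\ln\langle e^{\Phi}\rangle_{\tilde P}.
\end{equation}
Constants in the estimates below may depend on $a,\varepsilon,\lambda$ and
on a small fixed number $\delta$. They do not depend on $n$, $H$ or $U$.

\section{Walks in a finite reservoir}

By a {\it walk} we mean a sequence of points whose successive differences
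are $+a$ or $-b$. The step of larger size is called {\it long} and the
other {\it short}. In case (c), $w$ is the probability $\pi_s$ that belongs
to the long step. The first half of the next proof is the argument behind
Slater's three-gap theorem [9].

\medskip\noindent
{\bf Lemma 1.} {\it Let $\max(a,b)<\lambda<\lambda_c$. The longest walk in
$[0,\lambda]$ that begins with a long step has exactly $k$ steps, and
$k\ge2$. Any walk in $[0,\lambda]$ that begins with a long step can be
preceded by a short step within $[0,\lambda]$.}

\medskip\noindent
{\it Proof.} Modulo 1, both steps are rotation by $a$. A walk in
$[0,\lambda]$ is thus the same as a piece of an orbit of this rotation that
avoids the arc $(\lambda,1)$.

Suppose that $x_0,\dots,x_{q+q'-1}$ is such a walk, and let $x_i$ be its
largest point. One of the indices $i+q$ and $i-q'$ is in range. The point
with that index is congruent to $x_i+\theta$, where $0<\theta<1-\lambda$.
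Since $x_i+\theta<1$, it is larger than $x_i$, which is a contradiction.
On the other hand, the points $\{\lambda+ja\}$ with $-q'<j<q$ avoid
$(\lambda,1)$, by the minimality of $q$ and $q'$. So the longest walk has
$K=q+q'-2$ steps.

The reflection $x\mapsto\lambda-x$ interchanges the roles of $a$ and $b$,
so we may assume $a>b$. Let $t=\lfloor a/b\rfloor\ge1$, and let $k^*$ be
the greatest length of a walk that begins with $+a$. Such a walk starts at
a point $x_0\le\lambda-a$. It can therefore be preceded by $t$ short steps,
and $k^*+t\le K$. The walk $0,a,a-b,\dots,a-tb$ shows that
$k^*\ge t+1\ge2$. Finally, a walk of length $K$ starts below $a$, for
otherwise a long step could be put in front of it. It thus begins with at
most $t$ short steps, and $k^*\ge K-t$. Hence $k^*=K-t=k$. \hfill$\Box$

\medskip\noindent
{\bf Lemma 2.} {\it For $\lambda\ge\lambda_c$ the minimum in
eqn.~(\ref{sigma}) is attained, and $0<\sigma(\lambda)<\infty$. If $a$ has
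reduced denominator $v$, the measures may be restricted to the multiples
of $1/v$ in $[0,\lambda]$.}

\medskip\noindent
{\it Proof.} The minimum is attained by weak compactness and lower
semicontinuity. If it were zero, then $\nu_+^{\,a}=\mu$. The support of
$\nu_+$ would then reach below the support of $\mu$, although
$\pi_+\nu_+\le\mu$.

For $a=1$, point masses $\nu_+$ at 0 and $\nu_-$ at 1 make $F$ finite. For
$a<1$, let $\mu_*$ be uniform on $[0,1)$ if $a$ is irrational, and uniform
on $\{0,1/v,\dots,1-1/v\}$ if it is rational. Let $\nu_+$ and $\nu_-$ be
$\mu_*$ conditioned on $[0,b)$ and on $[b,1)$. Their translates are $\mu_*$
conditioned on $[a,1)$ and on $[0,a)$. The density of $\mu$ with respect to
$\mu_*$ is bounded below, so $F$ is finite.

For the last assertion, the map $x\mapsto\lfloor vx\rfloor/v$ commutes with
both translations. Applying it to $\nu_\pm$ cannot increase $F$.
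\hfill$\Box$

\section{Constraints on the heat}

We now prove the lower bounds. The starting point is the usual comparison
of a process with its reverse; see [10] for related forms.

Let $|\alpha\rangle$ be an eigenbasis of $\rho^{\otimes n}$, with
eigenvalues $p_\alpha>0$, and let $|i\rangle$ be an eigenbasis of $H$, with
Gibbs weights $\gamma_i$. Choose a second basis $|\alpha'\rangle$ of the
register, each member of which lies in the target ($s=+$) or is orthogonal
to it ($s=-$). On the {\it runs} $(\alpha,i,\alpha',j)$ define two
probability distributions,
\[
P=p_\alpha\gamma_i\,|\langle\alpha',j|U|\alpha,i\rangle|^2,\qquad
\tilde P=\frac{\pi_s}{m_s}\,\gamma_j\,|\langle\alpha',j|U|\alpha,i\rangle|^2 .
\]
Put
\[
Y=-\ln p_\alpha,\qquad x=-\frac{\ln\gamma_i}{L},\qquad
x'=-\frac{\ln\gamma_j}{L}.
\]
Let $\mu_n$ be the law of $x$ under $P$. Under $\tilde P$, the variables $s$
and $x'$ are independent, with laws $\pi$ and $\mu_n$. The logarithm of the
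ratio $P/\tilde P$ is
\begin{equation}\label{Lam}
\Lambda=L(x'-x)-Y+\ln(m_s/\pi_s).
\end{equation}
We have $\beta Q=L\langle x'-x\rangle_P$ and $\langle Y\rangle_P=aL$. If the
actual failure probability is $\varepsilon'\le\varepsilon$, averaging
eqn.~(\ref{Lam}) gives
\begin{equation}\label{id}
\beta Q-B_n=\Sigma+(\varepsilon-\varepsilon')J,
\end{equation}
where
\[
\Sigma=D(P\|\tilde P),\qquad
J=\ln\frac{\pi_+m_-}{\pi_-m_+}=L+O(\ln n).
\]
Both terms in eqn.~(\ref{id}) are nonnegative for large $n$.

Since $\langle e^{-\Lambda}\rangle_P=1$, the negative part of $\Lambda$ has
mean at most 1. Hence $\langle|\Lambda|\rangle_P\le\Sigma+2$. Also,
eqn.~(\ref{Lam}) may be written as
\begin{equation}\label{step}
x'-x-c_s=\frac{\Lambda}{L}+\Big(\frac YL-a\Big)+O\Big(\frac{\ln n}{n}\Big).
\end{equation}
The variable $Y$ is a sum of $n$ bounded independent terms, and the
reservoir has only $2^N$ levels. So for each fixed $\delta>0$ there is a
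$c>0$ such that, for large $n$,
\begin{equation}\label{tails}
P(|Y/L-a|>\delta)\le e^{-cn},\qquad
P(x>\lambda+\delta)\le2^{N-n(\lambda+\delta)}\le e^{-cn}.
\end{equation}
The first of these is Hoeffding's inequality [11]. With Markov's inequality
for $|\Lambda|$, eqn.~(\ref{step}) now gives
\begin{equation}\label{reg}
P(|x'-x-c_s|>\delta)=O\big((\Sigma+1)/n\big).
\end{equation}

\medskip\noindent
{\bf Case (a).} There are $md$ successful final basis states. Each receives
probability at most $e^{-(a-\delta)L}$ from the initial states with
$Y\ge(a-\delta)L$. The probability of success is therefore at most
$e^{-cn}+md\,e^{-(a-\delta)L}$. This tends to zero for
$\delta=(a-\lambda)/2$.

\medskip\noindent
{\bf Case (b).} Take $\delta<(b-\lambda)/3$, and consider a failed run with
$x\le\lambda+\delta$ and $Y/L\le a+\delta$. Since $x'\ge0$,
eqn.~(\ref{step}) gives $\Lambda\ge(b-\lambda-3\delta)L$ for large $n$.
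Thus
\[
\Sigma\ge(b-\lambda-3\delta)L\,(\varepsilon'-2e^{-cn})-1 .
\]
Also $J\ge(b-\lambda)L$ for large $n$. By eqn.~(\ref{id}),
$\beta Q-B_n\ge\varepsilon(b-\lambda-3\delta)L-O(1)$, and $\delta$ is
arbitrarily small.

\medskip\noindent
{\bf Case (c).} We may assume that $\beta Q-B_n\le\ln n$. Then
$\Sigma\le\ln n$ and $\varepsilon-\varepsilon'=O(\ln n/n)$. By
right-continuity, choose $\delta$ so small that
$k(\lambda+(2k+3)\delta)=k$.

Let $R_0=[0,\lambda+\delta]$. Let $R_{j+1}$ be the set of $y\in R_0$ for
which $y+a$ or $y-b$ is within $\delta$ of a point of $R_j$. These sets
decrease with $j$. Put $r_j=1-\mu_n(R_j)$.

Call a run {\it regular} if $x\in R_0$ and $|x'-x-c_s|\le\delta$. By
eqns.~(\ref{tails}) and (\ref{reg}), irregular runs have probability
$O(\ln n/n)$. In a regular run, $x\notin R_{j+1}$ implies $x'\notin R_j$.
Moreover, a regular run in which $c_s$ is the long step has $x'\notin R_k$.
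Otherwise there would be $k+1$ consecutive steps inside $R_0$, each correct
to within $\delta$, of which the first is long. Making them exact would give
a walk in an interval of length $\lambda+(2k+3)\delta$, contrary to Lemma 1.
Consequently, for some $\eta=O(\ln n/n)$,
\begin{equation}\label{flow}
P(x'\notin R_j)\ge r_{j+1}-\eta\quad(0\le j<k),\qquad
P(x'\notin R_k)\ge w-\eta .
\end{equation}

First apply eqn.~(\ref{dv}) with $\Phi=cn\,{\bf 1}[x'\notin R_0]$. As
$r_0\le e^{-cn}$, it gives $cn(r_1-\eta)\le\Sigma+\ln2$. So
$r_1=O(\ln n/n)$. Define
\[
z_j=-\ln\max(r_j,1/n)\quad(1\le j\le k),\qquad z_{k+1}=0 .
\]
These numbers are nonincreasing in $j$, and
$\frac12\ln n\le z_1\le\ln n$ for large $n$.

Next apply eqn.~(\ref{dv}) with
\[
\Phi=\sum_{j=1}^k(z_j-z_{j+1})\,{\bf 1}[x'\notin R_j].
\]
If $j\ge1$ is the first index with $x'\notin R_j$, then $\Phi=z_j$. Hence
$\langle e^\Phi\rangle_{\tilde P}\le1+\sum_{j=1}^kr_je^{z_j}\le k+1$.
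Using eqn.~(\ref{flow}) and $r_{j+1}\ge e^{-z_{j+1}}-1/n$, we get
\[
\Sigma+\ln(k+1)\ge wz_k+\sum_{j=1}^{k-1}(z_j-z_{j+1})e^{-z_{j+1}}
-O\Big(\frac{\ln^2n}{n}\Big).
\]
Write $\tau_j=z_je^{-z_{j+1}}$. Since $ze^{-z}\le1$ and $w\le1$,
\begin{equation}\label{sum}
\Sigma\ge w\Big(z_k+\sum_{j=1}^{k-1}\tau_j\Big)-O(1).
\end{equation}

Let $\psi(z)=\ln(1+z)$. From $1+z_j\le e^{z_{j+1}}(1+\tau_j)$ we have
$\psi(z_j)\le z_{j+1}+\tau_j$. The function $\psi$ is increasing, and
$\psi(y+z)\le\psi(y)+z$ for $y,z\ge0$. By induction, its $(k-1)$-fold
iterate at $z_1$ is at most $z_k+\sum_{j<k}\tau_j$. As $k\ge2$, this
iterate is at least
\[
\ln^{(k-1)}\big(\tfrac12\ln n\big)\ge\ln^{(k)}n-\ln2
\]
for large $n$. So eqn.~(\ref{sum}) gives $\Sigma\ge w\ln^{(k)}n-O(1)$.

\medskip\noindent
{\bf Case (d).} Take admissible pairs, along a subsequence, for which
$\beta Q-B_n$ tends to $\liminf\Delta_n$. We may suppose this limit finite.
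By eqn.~(\ref{id}), $\Sigma$ is bounded and
$\varepsilon'\to\varepsilon$. By eqn.~(\ref{tails}), along a further
subsequence the law of $(s,x)$ under $P$ converges weakly to
$\pi_s\nu_s$, with $\nu_\pm$ probability measures on $[0,\lambda]$. In
particular $\mu_n\to\mu$.

By eqn.~(\ref{reg}), the law of $(s,x')$ under $P$ converges to
$\pi_s\nu_s^{\,c_s}$. Under $\tilde P$ it converges to $\pi_s\mu$. Before the
limit is taken, the relative entropy of these two laws is at most $\Sigma$.
Lower semicontinuity gives
$\sigma(\lambda)\le F(\nu_+,\nu_-)\le\liminf\Delta_n$.

\section{Building the reservoir}

One construction gives all the upper bounds. The Gibbs weight of the $i$th
level is taken to be $1/i$ times a slowly varying function of $\ln i$.
Spectra of this kind occur in the embezzling of entanglement [12], and the
reservoir of [5] has a similar form.

Let $\ell=n^{3/4}$. For a probability measure $\nu$ define the density
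\[
\widehat\nu(u)=\frac1{2\ell}\int e^{-|u-Ly|/\ell}\,\nu(dy).
\]
Its logarithm has Lipschitz constant at most $1/\ell$. If $\nu$ and $\nu'$
are supported in a fixed bounded interval, then
\begin{equation}\label{ratio}
|\ln\widehat\nu(u)-\ln\widehat{\nu'}(u)|=O(n/\ell)=O(n^{1/4})
\end{equation}
uniformly in $u$. Define the smoothed cost
\[
\widehat F=\sum_s\pi_s\,D\big(\widehat{\nu_s^{\,c_s}}\,\big\|\,\widehat\mu\big).
\]
Smoothing is a stochastic map, so $\widehat F\le F$. By eqn.~(\ref{ratio}),
we also have $\widehat F=O(n^{1/4})$.

\medskip\noindent
{\bf Lemma 3.} {\it Fix $\delta>0$. Let $\nu_+$ be supported in
$[\delta,\lambda-\delta-a]$ and $\nu_-$ in $[\delta,\lambda-\delta]$. They
may depend on $n$. Then
\[
\Delta_n\le\widehat F+(1+1/\ell)\,\varepsilon L\,G+o(1),\qquad
G=\int(b+\delta-y)_+\,\nu_-(dy),
\]
where $y_+=\max(y,0)$.}

\medskip\noindent
{\it Proof.} Put $\pi'_-=\varepsilon-n^{-2}$ and $\pi'_+=1-\pi'_-$, and let
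\[
f_s=\pi'_s\widehat\nu_s,\qquad f=f_++f_-,\qquad\theta_s=f_s/f,\qquad
\chi(u)=u-\ln f(u).
\]
The function $\chi$ is increasing, with Lipschitz constant at most
$1+1/\ell$. The function $\ln\theta_s$ has Lipschitz constant at most
$\kappa=2/\ell$, and it is $O(n^{1/4})$. Give the reservoir the energies
\[
E_i=\chi(\ln i)/\beta,\qquad1\le i\le d .
\]
Then $\gamma_i=f(\ln i)/(iZ)$, where $Z$ is the partition function.

\smallskip
{\it The unitary.} Regard each initial basis state $(\alpha,i)$ as one unit
of volume. Divide it into two portions of volumes $\theta_\pm(\ln i)$. Give
portion $s$ the label
\[
\xi=\frac{i\,\theta_s(\ln i)}{(1-\kappa)\,p_\alpha m_s}.
\]
We claim that, for each $s$ and each $A>0$,
\begin{equation}\label{hall}
\sum_{(\alpha,i):\ \xi\le A}\theta_s(\ln i)\le A\,m_s .
\end{equation}
Fix $\alpha$, and let $I$ be the largest $i$ with $\xi\le A$, if there is
one. For $i\le I$ we have
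$\theta_s(\ln i)\le\theta_s(\ln I)(I/i)^\kappa$. The sum over these $i$ is
at most $I\theta_s(\ln I)/(1-\kappa)\le Ap_\alpha m_s$. Summing over
$\alpha$ proves the claim.

Each final basis state $(\alpha',j)$ has room for one unit. For each $s$,
take the portions with $\xi\le d$ in order of increasing $\xi$. Use them to
fill the $m_s$ final states of type $s$ with $j=1$, then those with $j=2$,
and so on, dividing a portion when necessary. By eqn.~(\ref{hall}), each
of these portions goes to states of type $s$ with $j\le\lceil\xi\rceil$.
Put the other portions into the room that remains.

This defines a doubly stochastic matrix. Horn's theorem [13] says that if a
vector is the image of another under a doubly stochastic matrix, then it is
the diagonal of a Hermitian matrix having the other as its spectrum. Hence
some unitary $U$ produces the same final populations. The heat and the
failure probability depend only on these populations. They may thus be
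computed by drawing $\alpha$ from $p$ and $i$ from $\gamma$, drawing $s$ with
probability $\theta_s(\ln i)$, and following that portion.

\smallskip
{\it The failure probability.} Call a quantity {\it negligible} if it
decreases faster than every power of $1/n$. Draw $s$ from $\pi'$, draw $y$
from $\nu_s$, and draw $u$ from the density $e^{-|u-Ly|/\ell}/2\ell$. The
pair $(s,u)$ then has density $f_s(u)$.

For $\ln i$ in $[\delta L/2,(\lambda-\delta/2)L]$,
\[
\int_{\ln(i-1)}^{\ln i}f_s(u)\,du=\big(1+O(1/i)\big)\frac{f_s(\ln i)}{i}.
\]
Outside this interval $f\le e^{-\delta L/2\ell}$. Its integral there is
negligible, and so is the sum of $f(\ln i)/i$ over the remaining $i\le d$.
It follows that $Z-1$ is negligible, and that we may take
$i=\lceil e^u\rceil$ outside an event of negligible probability. All the
quantities averaged below are $O(n)$ for $1\le i\le d$, so such events
contribute $o(1)$.

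Write $\ln\xi=\ln i+c_sL+\zeta$. From the definition of $\xi$,
\[
\zeta=Y-aL+O(n^{1/4}),\qquad\text{so that}\qquad
\langle|\zeta|\rangle=O(n^{1/2}).
\]
By Hoeffding's inequality and the exponential tails of $u-Ly$,
\begin{equation}\label{xi}
|\ln\xi-L(y+c_s)|\le\delta L/2
\end{equation}
outside an event of negligible probability. Since $y+c_s\le\lambda-\delta$,
this implies $\xi\le d$ for large $n$. The failure probability is therefore
$\varepsilon-n^{-2}$ plus a negligible term, and the pair is admissible for
large $n$.

\smallskip
{\it The heat.} When $\xi\le d$, the final level satisfies $j\le1+\xi$.
Hence
\begin{equation}\label{heat}
\beta(E_j-E_i)\le\chi(\ln\xi)-\chi(\ln i)+(1+1/\ell)\ln(1+1/\xi).
\end{equation}
By eqn.~(\ref{xi}), $\ln(1+1/\xi)$ is negligible for $s=+$. For $s=-$ it is
at most $L(b+\delta-y)_++e^{-\delta L/2}$. So the last term of
eqn.~(\ref{heat}) has mean at most $(1+1/\ell)\varepsilon LG+o(1)$.

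For the other terms we have the identity
\[
\chi(\ln\xi)-\chi(\ln i)=Y-\ln m_s-\ln(1-\kappa)+\ln\frac{f_s(\ln i)}{f(\ln\xi)} .
\]
Replacing $\ln\xi$ by $\ln i+c_sL$ in the last term changes it by at most
$|\zeta|/\ell$, whose mean is $O(n^{-1/4})$. The mean of the whole
expression is therefore
\[
aL-\sum_s\pi'_s\ln m_s+\sum_s\int f_s(u)\ln\frac{f_s(u)}{f(u+c_sL)}\,du+o(1).
\]
The logarithm under the integral is $O(n^{1/4})$ by eqn.~(\ref{ratio}), so
replacing $\pi'$ by $\pi$ changes this by $O(1/n)$. The result is
$B_n+\widehat F+o(1)$. \hfill$\Box$

\medskip
It remains to choose the measures.

\medskip\noindent
{\bf Case (b).} Take $\delta<(\lambda-a)/2$. Let $\nu_+$ be a point mass at
$\delta$ and $\nu_-$ a point mass at $\lambda-\delta$. Then
$G=b-\lambda+2\delta$ and $\widehat F=O(n^{1/4})$. Lemma 3 gives
$\Delta_n\le\varepsilon(b-\lambda+2\delta)L+o(n)$, and $\delta$ is
arbitrarily small.

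\medskip\noindent
{\bf Case (c).} As $k$ does not jump at $\lambda$, we can choose $\delta$
with $k(\lambda-2\delta)=k$. By Lemma 1 there is a walk
$y_{-1},y_0,\dots,y_k$ in $[\delta,\lambda-\delta]$ whose first step is
short and whose second is long. Give $y_j$ the type $s$ of the step that
leaves it, and give $y_k$ the type $-$. Assign the weights
\[
g_j=\frac1{\ln^{(k-j)}n},\qquad1\le j\le k,
\]
so that $g_k=1/n$. Choose $g_{-1}$ and $g_0$ so that the total weight of type
$s$ is $\pi_s$. These two points have different types, and so
$g_0\le w$, $g_0\to w$ and $g_{-1}\to1-w$. Let $\pi_s\nu_s$ consist of the
weights of type $s$.

The support conditions of Lemma 3 hold. Only $y_k$ can contribute to $G$, so
$LG=O(1)$. For $j<k$, the translate of $y_j$ is $y_{j+1}$, at which $\mu$
has mass at least $g_{j+1}$. Convexity of $D$ in its first argument, with
eqn.~(\ref{ratio}) for the point $y_k$, gives
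\[
\widehat F\le\sum_{j=-1}^{k-1}g_j\ln\frac1{g_{j+1}}+g_k\,O(n^{1/4}).
\]
The term $j=-1$ is bounded. The term $j=0$ is at most $w\ln^{(k)}n$. Each
term with $1\le j<k$ equals 1. Hence $\Delta_n\le w\ln^{(k)}n+O(1)$.

\medskip\noindent
{\bf Case (d).} Take $\delta$ with $\lambda-2\delta\ge\lambda_c$, and
translate a minimizer for $\sigma(\lambda-2\delta)$ into
$[\delta,\lambda-\delta]$. Since $F$ is finite, each $\nu_s^{\,c_s}$ is also
supported in this interval. The support conditions therefore hold, and
$G=0$. Lemma 3 gives $\limsup\Delta_n\le\sigma(\lambda-2\delta)$. Now let
$\delta\to0$. The remaining assertions of (d) are in Lemma 2, and the
theorem is proved.

\section{Two collections of qubits}

Consider first the unpolarized register of eqn.~(\ref{kak}). Here $a=1$ and
$b=0$, and $\lambda_c=1$. If $K<\lambda<K+1$ for an integer $K\ge1$, the
theorem gives $\Delta_n\to\sigma_K$, where
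\begin{equation}\label{sK}
\sigma_K=\min\Bigg[(1-\varepsilon)\sum_{j=0}^{K-1}\nu_+(j)\ln\frac{\nu_+(j)}{\mu(j+1)}
+\varepsilon\sum_{j=0}^{K}\nu_-(j)\ln\frac{\nu_-(j)}{\mu(j)}\Bigg].
\end{equation}
The minimum is over distributions $\nu_+$ on $\{0,\dots,K-1\}$ and $\nu_-$ on
$\{0,\dots,K\}$, and $\mu=(1-\varepsilon)\nu_++\varepsilon\nu_-$.

Each step of this staircase is strict, that is, $\sigma_{K+1}<\sigma_K$.
Suppose it were not. A minimizer for $K$ and its translate by 1 would then
both be minimizers for $K+1$, and so would their average. The log-sum
inequality would be an equality in every term. In the second sum this
requires
\[
\frac{\nu_-(j+1)}{\mu(j+1)}=\frac{\nu_-(j)}{\mu(j)}
\]
whenever both denominators are positive. Take the largest $j$ with
$\nu_+(j)>0$. Both denominators are positive, since the minimum is finite.
But the left side is $1/\varepsilon$ and the right side is smaller, which is
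a contradiction.

Also $\sigma_K\to\infty$ as $\varepsilon\to0$ with $K$ fixed. Otherwise a
limit of minimizers would be a distribution $\mu$ on $\{0,\dots,K\}$ with
$D(\mu^{1}\|\mu)<\infty$, and this fails at its largest atom.

For $K=1$, putting $y=\mu(1)$ gives
\[
\sigma_1=\min_{0<y\le\varepsilon}
\Big[(1-\varepsilon)\ln\frac1y+(\varepsilon-y)\ln\frac{\varepsilon-y}{1-y}
+\varepsilon\ln\frac1\varepsilon\Big].
\]
The choice $y=\varepsilon$, and the nonnegativity of the second sum in
eqn.~(\ref{sK}), show that
\[
(1-\varepsilon)\ln(1/\varepsilon)\le\sigma_1\le\ln(1/\varepsilon).
\]

We may compare this with eqn.~(\ref{rw}). Let $h$ be the binary entropy in
nats and $D_2$ the binary relative entropy. The function of [3] is
\[
M(\Delta S,d)=\min\big\{D_2(r'\|r):\
h(r')-h(r)+(r'-r)\ln(d-1)=\Delta S\big\},
\]
with $0\le r,r'\le1-1/d$. For $\varepsilon<a<\lambda$ we have
$B_n/\ln d\to(a-\varepsilon)/\lambda\in(0,1)$. So $M(B_n,d)$ stays bounded,
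while $\Delta_n$ diverges in cases (b) and (c). The improvement is present
in case (d) too. For $a=1$, $\lambda=3/2$ and $\varepsilon=0.01$, the choice
$r=0.24$ gives
\[
\limsup M(B_n,d)\le D_2(0.9\|0.24)<1,
\]
whereas the true limit $\sigma_1$ lies between $4.55$ and $4.61$.

Consider next two registers of nearly the same polarization. If $a=3/5$,
the excess is $(1-\varepsilon)\ln\ln n+O(1)$ for $3/5<\lambda<4/5$, and it
is bounded for $\lambda>4/5$. If $a=(\sqrt5-1)/2=0.618\ldots$, the excess is
unbounded for every $a<\lambda<1$. The numbers $q$ and $q'$ are then
consecutive Fibonacci numbers. To three decimals,
eqn.~(\ref{k}) gives
\begin{center}
\begin{tabular}{c|ccc}
$\lambda$&$(0.618,0.764)$&$(0.764,0.854)$&$(0.854,0.910)$\\ \hline
$(q,q')$&$(2,3)$&$(5,3)$&$(5,8)$\\
$k$&2&5&10
\end{tabular}
\end{center}

\section{Conclusions}

The entropy of a register does not by itself fix the heat needed to
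initialize it. A reservoir of slightly more than $an$ qubits is enough to
make the preparation possible. To come within a bounded distance of
Landauer's bound, the threshold is $\lambda_cn$ qubits. For irrational $a$
this is the full size of the register, however small its entropy may be.
Between these sizes the excess is either extensive or an iterated logarithm
of $n$.

For the reduction of $2^n$ equally likely states to the $n+1$ symmetric
ones, with error $\varepsilon$ and with $\lambda>1$ not an integer,
eqn.~(\ref{kak}) is replaced by
\begin{equation}
Q_{\min}=k_BT\Big\{(1-\varepsilon)[\,n-\log_2(n+1)\,]\ln2-h(\varepsilon)
+\sigma_{\lfloor\lambda\rfloor}+o(1)\Big\}.
\end{equation}
For a pure target the term $\log_2(n+1)$ is absent. Adding qubits to the
reservoir lowers the limiting correction only when they complete another
block of $n$.

These are statements about the mean heat, with $a$, $\varepsilon$ and
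$\lambda$ fixed as $n$ grows. The mean includes the failed runs, which for
$a<1$ draw heat from the reservoir. High iterates of the logarithm grow far
too slowly to be seen in a laboratory, so case (c) is a limit of principle.
We have not determined the behavior exactly at the thresholds, where it may
depend on how $N/n$ approaches $\lambda$. It also remains to be seen how
closely these minima can be approached with local interactions and short
circuits.

\subsection*{References}

\begin{enumerate}
\item S. Kak, Statistical constraints on state preparation for a quantum
computer, {\it Pramana} 57, 683 (2001).

\item R. Landauer, {\it IBM J. Res. Dev.} 5, 183 (1961).

\item D. Reeb and M.M. Wolf, {\it New J. Phys.} 16, 103011 (2014),
arXiv:1306.4352,\\
D. Reeb and M.M. Wolf, {\it IEEE Trans. Inf. Theory} 61, 1458 (2015),
arXiv:1304.0036.

\item M.H. Mohammady, M. Mohseni and Y. Omar, {\it New J. Phys.} 18,
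015011 (2016), arXiv:1510.02062.

\item P. Lipka-Bartosik and M. Perarnau-Llobet, arXiv:2411.00944 (2024).

\item J. Scharlau and M.P. M\"uller, {\it Quantum} 2, 54 (2018).

\item A. Mishra and A. Senthilkumar, arXiv:2611.19725 (2026).

\item P. Dupuis and R.S. Ellis, {\it A Weak Convergence Approach to the
Theory of Large Deviations}. Wiley, New York, 1997.

\item N.B. Slater, {\it Proc. Camb. Phil. Soc.} 63, 1115 (1967).

\item B. Piechocinska, {\it Phys. Rev. A} 61, 062314 (2000),\\
M. Esposito, K. Lindenberg and C. Van den Broeck, {\it New J. Phys.} 12,
013013 (2010).

\item W. Hoeffding, {\it J. Amer. Statist. Assoc.} 58, 13 (1963).

\item W. van Dam and P. Hayden, {\it Phys. Rev. A} 67, 060302 (2003),\\
D. Leung and B. Wang, {\it Phys. Rev. A} 90, 042331 (2014).

\item A. Horn, {\it Amer. J. Math.} 76, 620 (1954).
\end{enumerate}

\end{document}
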